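# A short proof of the Kowshik–Polyanskiy achievability bound for the many-user fading channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowshik and Polyanskiy bounded the energy per bit needed by $K\sim\mu n$ users to send fixed-size messages over a quasi-static Rayleigh fading channel with unknown gains. We give a short, self-contained proof of their theorem. The only Gaussian tail estimate we use is Markov's inequality together with $\mathbb E e^{x|g|^2}=1/(1-x)$. The main step passes to the sum and the difference of the normalised signal and the normalised observation, which are independent. The proof also gives a simpler threshold, which is never larger than the original one.

## 1. Introduction

### 1.1 The theorem

There are $K$ users, where $K/n\to\mu\in(0,1)$. Each user has its own codebook of $M\ge2$ vectors in $\mathbb C^n$, each of squared norm at most $\mathcal E\log_2M$. Here $M$ is fixed and $\mathcal E$ is the energy per bit. User $i$ sends the codeword $X_i$ of a uniformly random message, and the receiver observes

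$$Y=\sum_{i=1}^K H_iX_i+Z,\qquad H_i\sim\mathcal{CN}(0,1),\quad Z\sim\mathcal{CN}(0,I_n).$$

The messages, the gains $H_i$ and the noise are independent. Neither the users nor the receiver know the gains.

The *per-user error* $\epsilon_n$ is the expected fraction of messages decoded incorrectly. Fix a target $\epsilon\in(0,1)$. Let $\mathcal E^*$ be the upper limit, as $n\to\infty$, of the infimum of those $\mathcal E$ for which some code has $\epsilon_n\le\epsilon$.

Put $S=\mu\log_2M$, let $h$ be the binary entropy in nats, and let

$$\alpha(x,y)=\int_x^y\ln\frac1u\,du=x\ln x-y\ln y+y-x.$$

Fix $\nu\in(1-\epsilon,1]$ and put $\theta_0=(\epsilon-1+\nu)/\nu\in(0,1)$. For $0<\theta\le1$ write $\gamma=\nu(1-\theta)$. Define $V\in(0,1)$, $q\ge0$ and $W\in(0,1]$, all functions of $\theta$, by

$$(1-\mu\nu)\ln\frac1V=\mu h(\gamma)+\mu(1-\gamma)\,h\Big(\frac{\nu\theta}{1-\gamma}\Big)+\mu\nu\theta\ln M+(1-\mu\gamma)\,h\Big(\frac{\mu\nu\theta}{1-\mu\gamma}\Big),\tag{1}$$

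$$q=\frac{\mu h(\gamma)}{1-\mu\gamma},\qquad W=e^{-q}.\tag{2}$$

For $0\le\xi\le\gamma$ and $P>0$ put

$$\alpha_1=\alpha(\xi,\xi+\nu\theta),\qquad \alpha_2=\alpha(\xi+\nu\theta,\xi+1-\gamma),\qquad \sigma_P(\theta,\xi)=\frac{P\alpha_1}{1+P\alpha_2}.$$

For a positive function $\phi$ define

$$P^*(\phi)=\sup_{\theta_0<\theta\le1}\ \sup_{0\le\xi\le\gamma}\ \frac{\phi(\theta)}{\alpha_1-\phi(\theta)\alpha_2}.$$

The fraction is the least $P$ with $\sigma_P(\theta,\xi)\ge\phi(\theta)$, which is how it arises in [1]. It is therefore read as $+\infty$ when its denominator is not positive.

**Theorem 1** (Kowshik and Polyanskiy [1, Theorem IV.1]). *Let*

$$c=\frac{2V}{1-V},\qquad \delta_1=q(1+c)+\sqrt{q^2(c^2+2c)+2q(1+c)},$$

*let $\delta_2\in[0,1)$ solve $-\ln(1-\delta_2)-\delta_2=q$, and let*

$$f(\theta)=\frac1{1-\delta_2}\left(\frac{1+\delta_1(1-V)}{V}-1\right)=\frac{(1-V)(1+\delta_1)}{V(1-\delta_2)}.$$

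*For every $\mathcal E>P^*(f)/S$ there is a sequence of codes with $\limsup_n\epsilon_n\le\epsilon$. Moreover, $\mathcal E^*\le P^*(f)/S$.*

### 1.2 Earlier work

The proof in [1] uses Gaussian codebooks and the nearest-subspace decoder. Subspace decoding was used for fading channels by Yang, Durisi, Koch and Polyanskiy [2], and for support recovery by Wainwright [3] and by Reeves and Gastpar [4].

Related bounds are known for a common codebook [5] and for several receive antennas [6]. Kowshik [7] proved a different bound for the present channel, which is numerically better at the parameters evaluated there. It relies on state evolution for approximate message passing and on threshold saturation for spatially coupled codes. The simplest earlier proof of Theorem 1 that I know is the original one.

### 1.3 What is new

For $v,w\in(0,1]$ define

$$F(v,w)=\frac{\big(\sqrt{1-v}+\sqrt{1-w}\,\big)^2}{vw},\qquad\text{and put}\qquad f_0(\theta)=F(V,W).$$

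**Theorem 2.** *If $\mathcal E>P^*(f_0)/S$, then for all large $n$ there is a code with $\epsilon_n\le\epsilon$.*

Section 4 checks in a few lines that $f_0\le f$, with strict inequality for $\theta<1$. So Theorem 2 implies Theorem 1 for all values of the parameters.

The main contribution is the proof. The longest part of the argument in [1] shows that the true codewords explain enough of the observation. It conditions on the true signal, so it must control a noncentral chi-square variable and then its random noncentrality parameter. These two stages produce $\delta_1$ and $\delta_2$.

We condition on the wrong codewords and leave the true signal random. The wrong subspaces are then fixed, and every Gaussian vector in the proof is centred. Both ways in which decoding can fail reduce to comparing the norms of two independent standard Gaussian vectors. One inequality, (3) below, handles both.

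| Task | Proof in [1] | This proof |
|---|---|---|
| Wrong codewords fit badly | Beta law of the projection on a random subspace (Claim 1) and a beta tail bound | (3), applied to two orthogonal components |
| True codewords fit well | Completing a square (Claim 2), a noncentral chi-square law (Claim 3), Birgé's inequality, monotonicity of its exponent (Claim 4), a chi-square lower tail, and two nested truncations | (3), applied to a sum and a difference |
| Sums of ordered gains | Bahadur's quantile representation with Chernoff and Bernstein bounds (Claim 5) | One variance bound |

We keep several ideas from [1]: the code and decoder, the comparison with the strongest missed users, the split at a threshold near $V$, and the reduction to consecutive ranks. No result of [1] is used.

The sum-and-difference device is classical in the statistics of correlation (Pitman [8], Morgan [9]). Using the randomness of the true columns is familiar in support recovery [4]. The variance bound in Step 3 is standard [10]. Everything we need is proved below.

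## 2. A lemma on Gaussian vectors

Call a vector *standard* if its law is $\mathcal{CN}(0,I)$. For a standard $G\in\mathbb C^k$, the variables $|G_i|^2$ are independent exponentials of mean one. Hence $\mathbb Ee^{x\|G\|^2}=(1-x)^{-k}$ for $x<1$.

Let $G\in\mathbb C^k$ and $G'\in\mathbb C^l$ be independent and standard. For $x\ge0$ and $0\le y<1$, Markov's inequality gives

$$\mathbb P\big[x\|G\|^2\le y\|G'\|^2\big]\le\mathbb E\,e^{y\|G'\|^2-x\|G\|^2}=(1+x)^{-k}(1-y)^{-l}.\tag{3}$$

**Lemma 3.** *Let $Y=X+Z$, where $X\sim\mathcal{CN}(0,sI_d)$ and $Z\sim\mathcal{CN}(0,I_d)$ are independent. Let $E_1,\dots,E_J$ be fixed subspaces of $\mathbb C^d$ of dimension $t$, where $0<t<d$. If $v,w\in(0,1)$ and $s\ge F(v,w)$, then*

$$\mathbb P\Big[\min_j\operatorname{dist}(Y,E_j)\le\operatorname{dist}(Y,\mathbb CX)\Big]\le J\,e^{d\,h(t/d)}\,v^{d-t}+w^d.$$

*Proof.* On this event, either $\operatorname{dist}(Y,E_j)^2\le v\|Y\|^2$ for some $j$, or $\operatorname{dist}(Y,\mathbb CX)^2>v\|Y\|^2$. Both conditions are invariant under scaling, so we use the standard vectors

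$$U=X/\sqrt s,\qquad U'=Y/\sqrt{1+s}.$$

*(i) $Y$ is rarely close to $E_j$.* Let $G$ and $G'$ be the components of $U'$ in $E_j^\perp$ and $E_j$. They are independent and standard, of dimensions $d-t$ and $t$. The condition $\operatorname{dist}(Y,E_j)^2\le v\|Y\|^2$ reads

$$(1/v-1)\|G\|^2\le\|G'\|^2.$$

Apply (3) with $y=1-t/d$ and $x=y(1/v-1)$. Since $1+x\ge y/v$, the probability is at most

$$(v/y)^{d-t}(1-y)^{-t}=e^{d\,h(t/d)}\,v^{d-t}.$$

*(ii) $Y$ is rarely far from $\mathbb CX$.* The cross-covariance of $U$ and $U'$ is $\rho I_d$, where $\rho=\sqrt{s/(1+s)}$. The vectors

$$G_\pm=\frac{U\pm U'}{\sqrt{2(1\pm\rho)}}$$

are therefore standard and uncorrelated. Being jointly circular Gaussian, they are independent.

Put $a=\sqrt{1-v}$ and $b=\sqrt{1-w}$. Then $F(v,w)=(a+b)^2/(vw)$ and $1+F(v,w)=(1+ab)^2/(vw)$. So the hypothesis $s\ge F(v,w)$ says that $\rho\ge(a+b)/(1+ab)$, or equivalently

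$$\frac{1+\rho}{1-\rho}\ge\frac{1+a}{1-a}\cdot\frac{1+b}{1-b}.\tag{4}$$

Suppose that $\operatorname{dist}(Y,\mathbb CX)^2>v\|Y\|^2$. Then $|\langle U,U'\rangle|\le a\|U\|\|U'\|$, and so

$$2\operatorname{Re}\langle U,U'\rangle\le a\big(\|U\|^2+\|U'\|^2\big).$$

This is the same as $(1-a)\|U+U'\|^2\le(1+a)\|U-U'\|^2$. By (4), it implies

$$(1+b)\|G_+\|^2\le(1-b)\|G_-\|^2.$$

By (3) with $x=b/(1-b)$ and $y=b/(1+b)$, the last event has probability at most $(1-b)^d(1+b)^d=w^d$.

Adding the $J$ bounds from (i) to the bound from (ii) proves the lemma. $\square$

## 3. Proof of Theorem 2

Put $P_0=P^*(f_0)$ and fix $P$ with $P_0<P<S\mathcal E$. By definition, $\sigma_{P_0}\ge F(V,W)$ for $\theta_0<\theta\le1$ and $0\le\xi\le\gamma$. By continuity this also holds at $\theta=\theta_0$. Since $\alpha_1>0$, we have $\sigma_P>\sigma_{P_0}$.

By continuity and compactness, there is therefore $\eta\in(0,\theta_0)$ such that

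$$\sigma_P(\theta,\xi)\ge F(e^{-\eta}V,e^{-\eta}W)+\eta\qquad\text{for }\ \theta_0-\eta\le\theta\le1,\quad 0\le\xi\le\gamma.\tag{5}$$

### Step 1. The code

Draw all $KM$ codewords independently from $\mathcal{CN}(0,(P/K)I_n)$. We enforce the energy constraint in Step 5. Let $L=\lceil\nu K\rceil$, and take $n$ large enough that $L<n$. Almost surely any $L$ codewords are linearly independent.

A *list* is a set of $L$ codewords belonging to $L$ different users. The decoder chooses a list whose span is nearest to $Y$ and outputs the corresponding messages. It guesses arbitrarily for the other users.

### Step 2. A fixed set of correct users

Fix $1\le t\le L$ and a set $C$ of $L-t$ users. Let $\mathcal D_C$ be the event that the chosen list consists of the sent codewords of $C$ and $t$ unsent codewords.

Among the users outside $C$, let $A$ be the $t$ with the largest $|H_i|$, and let $B$ be the other $K-L$. Put

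$$s_C=\frac{\frac PK\sum_{i\in A}|H_i|^2}{1+\frac PK\sum_{i\in B}|H_i|^2}.$$

Condition on the messages, the gains, and all codewords except the sent codewords $X_i$ with $i\notin C$. Let $\Pi$ be the projection onto the orthogonal complement of $\operatorname{span}\{X_i:i\in C\}$. Its range has dimension $d=n-L+t$. We have $\Pi Y=X'+Z'$, where

$$X'=\Pi\sum_{i\in A}H_iX_i,\qquad Z'=\Pi\Big(Z+\sum_{i\in B}H_iX_i\Big).$$

These are independent, centred, isotropic Gaussian vectors in the range of $\Pi$. The ratio of their variances is $s_C$.

There are $J\le\binom{K-L+t}{t}M^t$ ways to complete $\{X_i:i\in C\}$ to a list using unsent codewords. Under $\Pi$, the spans of these lists become fixed $t$-dimensional subspaces $E_1,\dots,E_J$. The distance from $Y$ to the span of the $j$th list is $\operatorname{dist}(\Pi Y,E_j)$.

The decoder could also choose the list $\{X_i:i\in C\cup A\}$. The distance from $Y$ to its span is at most $\operatorname{dist}(\Pi Y,\mathbb CX')$. So $\mathcal D_C$ implies the event in Lemma 3, after a common rescaling of $X'$ and $Z'$. Hence, for $v,w\in(0,1)$,

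$$\mathbb P[\mathcal D_C\mid H]\le\binom{K-L+t}{t}M^t\,e^{d\,h(t/d)}\,v^{n-L}+w^d\qquad\text{whenever } s_C\ge F(v,w).\tag{6}$$

From now on put $\theta=t/L$, and consider only $\theta\ge\theta_0-\eta$. All $o(\cdot)$ terms are uniform in $t$ and $C$.

### Step 3. The gains

Let $N(x)$ be the fraction of users with $|H_i|^2>x$. It has mean $e^{-x}$ and variance at most $e^{-x}/K$. Therefore

$$\Delta=\int_0^\infty|N(x)-e^{-x}|\,dx\qquad\text{satisfies}\qquad\mathbb E\Delta\le\int_0^\infty\sqrt{e^{-x}/K}\,dx=\frac2{\sqrt K}.$$

So the event $\mathcal G=\{\Delta\le K^{-1/4}\}$ has probability $1-o(1)$.

Let $T(r)$ be the sum of the $r$ largest values $|H_i|^2$, divided by $K$. Then

$$T(r)=\int_0^\infty\min\{r/K,N(x)\}\,dx,\qquad \alpha(0,r/K)=\int_0^\infty\min\{r/K,e^{-x}\}\,dx.$$

It follows that

$$|T(r)-\alpha(0,r/K)|\le\Delta\qquad\text{for all }0\le r\le K.\tag{7}$$

Rank the users from the strongest (rank 1) to the weakest, and let $r$ be the largest rank in $A$. All $K-L$ users of $B$ have rank greater than $r$. Thus $t\le r\le L$, and

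$$\frac1K\sum_{i\in A}|H_i|^2\ge T(r)-T(r-t),\qquad \frac1K\sum_{i\in B}|H_i|^2\le T(r+K-L)-T(r).$$

Put $\xi=\nu(r-t)/L\in[0,\gamma]$. The numbers $(r-t)/K$, $r/K$ and $(r+K-L)/K$ are within $1/K$ of $\xi$, $\xi+\nu\theta$ and $\xi+1-\gamma$, respectively. By (7) and the uniform continuity of $\alpha$, on $\mathcal G$ we have

$$s_C\ge\sigma_P(\theta,\xi)-o(1).$$

By (5), for large $n$ and on $\mathcal G$, we may therefore apply (6) to every $C$ under consideration with

$$v=e^{-\eta}V,\qquad w=e^{-\eta}W.$$

### Step 4. The union bound

For each $t$ there are $\binom K{L-t}$ sets $C$. We have

$$\frac tK=\nu\theta+o(1),\qquad\frac{L-t}K=\gamma+o(1),\qquad\frac dn=1-\mu\gamma+o(1),\qquad\frac{n-L}n=1-\mu\nu+o(1).$$

Using $\binom mk\le e^{m\,h(k/m)}$, definitions (1) and (2) give

$$\binom K{L-t}\binom{K-L+t}{t}M^t\,e^{d\,h(t/d)}\le V^{-(n-L)}e^{o(n)},\qquad \binom K{L-t}\le W^{-d}e^{o(n)}.$$

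The four factors in the first product correspond, in order, to the four terms of (1).

Summing (6) over $C$ and $t$, and using $d\ge n-L$, we obtain

$$\mathbb P\big[\text{the chosen list has at least }(\theta_0-\eta)L\text{ unsent codewords}\big]\le\mathbb P[\mathcal G^c]+2L\,e^{-\eta(n-L)+o(n)}=o(1).$$

Outside this event, the number of correctly decoded users is at least

$$(1-\theta_0+\eta)L\ge(1-\epsilon+\nu\eta)K.$$

So the per-user error, averaged over the codebooks, is at most $\epsilon-\nu\eta+o(1)$.

### Step 5. The energy constraint

Let each user send $0$ in place of any codeword whose squared norm exceeds $\mathcal E\log_2M$. Leave the decoder unchanged.

Fix $1<\lambda<S\mathcal E/P$, and let $G\in\mathbb C^n$ be standard. For large $n$, the probability that some sent codeword is replaced is at most

$$K\,\mathbb P\big[\|G\|^2>\lambda n\big]\le K\big(\lambda e^{1-\lambda}\big)^n=o(1),$$

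by Markov's inequality for $e^{(1-1/\lambda)\|G\|^2}$. The average per-user error is thus still at most $\epsilon-\nu\eta+o(1)$. For every large $n$, some choice of the codebooks has $\epsilon_n\le\epsilon$. $\square$

## 4. Proof of Theorem 1

The functional $P^*$ is monotone, so by Theorem 2 it suffices to show that $f_0\le f$.

The equation defining $\delta_2$ says that $W=(1-\delta_2)e^{\delta_2}$. Put $\beta=1-W$. Then $\beta\le q$, and

$$\beta=\int_0^{\delta_2}xe^x\,dx\le\int_0^{\delta_2}(e^x-1)e^x\,dx=\tfrac12\big(e^{\delta_2}-1\big)^2.$$

Since $1/(1-V)=1+c/2$, we get

$$\begin{aligned}
\frac{VW}{1-V}\,f_0&=\Big(1+\sqrt{\beta(1+c/2)}\Big)^2=1+\beta(1+c/2)+\sqrt{2\beta(1+c)+2\beta}\\
&\le\Big(q(1+c)+\sqrt{2q(1+c)}\Big)+\Big(1+\sqrt{2\beta}\Big)\\
&\le\delta_1+e^{\delta_2}\le(1+\delta_1)e^{\delta_2}=\frac{VW}{1-V}\,f .
\end{aligned}$$

This proves Theorem 1. For $\theta<1$ we have $q>0$ and hence $\beta<q$, so the inequality $f_0\le f$ is then strict. $\square$

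## 5. A remark on small user density

This remark is not needed above. It is noted in [1, Section V] that the bound of Theorem 1 diverges as $\mu\to0$ with $M$ and $\epsilon$ fixed. Changing one parameter in our proof shows that the same decoder needs only bounded energy per bit.

Take $\nu=1$, and use $y=1/2$ in part (i) of Lemma 3. The bound for one subspace becomes $2^t\big(2v/(1+v)\big)^{d-t}$. Define $v,w\in(0,1)$ by

$$\frac{1+v}{2v}=(5M)^{\mu/(1-\mu)},\qquad\frac1w=3^{\mu/(1-\mu)}.$$

There are at most $2^K$ sets $C$, each with $J\le M^K$. The sum in Step 4 is therefore at most

$$(4M)^K\Big(\frac{2v}{1+v}\Big)^{n-K}+2^Kw^{n-K}=o(1).$$

Step 3 gives $s_C\ge P\,\alpha(1-\epsilon+\eta,1)-o(1)$. Taking $\eta$ small, we conclude that

$$\mathcal E^*\le\frac{F(v,w)}{\mu\,\alpha(1-\epsilon,1)\log_2M}.$$

As $\mu\to0$, both $1-v$ and $1-w$ are $O(\mu)$. Hence $F(v,w)=O(\mu)$, and the right side stays bounded.
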